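# A short proof of pulled front selection in reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avery proved that a marginally stable pulled front of a reaction–diffusion system is selected, with Bramson's logarithmic delay, by an open set of initial data that includes steep data. We give a short, self-contained proof under the same hypotheses. It consists of one explicit approximate solution, one a priori resolvent bound in the right half-plane, and one contraction. We also correct one point in the statement. The weighted estimate as printed fails as $x\to+\infty$ for all steep data. It holds, with the same weight, once the front is multiplied by its Gaussian envelope.

## 1. The theorem

### 1.1 Hypotheses and statement

Consider
$$u_t=Du_{xx}+f(u),\qquad x\in\mathbb R,\quad u\in\mathbb R^n. \tag{1.1}$$
The real matrix $D$ has positive eigenvalues, $f$ is $C^2$, and $f(0)=f(u_-)=0$ with $u_-\ne0$. Fix $c,\eta>0$ and a smooth weight $\omega>0$ equal to $1$ for $x\le-1$ and to $e^{\eta x}$ for $x\ge1$. Write $\partial=\partial_x$ and
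$$A_+(\nu)=D(\nu-\eta)^2+c(\nu-\eta)+f'(0),\qquad A_-(\nu)=D\nu^2+c\nu+f'(u_-).$$
We assume Hypotheses 1–4 of [2], which read as follows.

**(H1)** Near $(\lambda,\nu)=(0,0)$,
$$\det(A_+(\nu)-\lambda)=d_{10}\lambda+d_{02}\nu^2+O(|\nu|^3+|\lambda\nu|+|\lambda|^2),\qquad d_{10}d_{02}<0.$$
This determinant has no other zero with $\operatorname{Re}\lambda\ge0$ and $\nu\in i\mathbb R$. We put $\alpha=-d_{02}/d_{10}>0$.

**(H2)** There is a solution of $Dq''+cq'+f(q)=0$ with $q(-\infty)=u_-$ such that, for some $a_0,a_1\in\mathbb R^n$ and $\eta'>0$,
$$q(x)=(a_0x+a_1)e^{-\eta x}+O(e^{-(\eta+\eta')x})\quad\text{as }x\to+\infty.$$

**(H3)** $\det(A_-(\nu)-\lambda)\ne0$ for $\operatorname{Re}\lambda\ge0$ and $\nu\in i\mathbb R$.

**(H4)** The operator $\mathcal L=\omega\,(D\partial^2+c\partial+f'(q))\,\omega^{-1}$ has no $L^2$ eigenvalue with $\operatorname{Re}\lambda\ge0$, and $\mathcal L\phi=0$ has no nonzero bounded solution.

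Let $x_+=\max(x,0)$ and
$$\rho(x)=1+x_+,\qquad G(x,t)=e^{-x_+^2/(4\alpha t)}.$$
The weight $\rho_{0,s}$ of [2] is comparable to $\rho^s$. We use the spaces $X_1\subset X_0\subset Y$ with norms
$$\|g\|_{X_j}=\|g\|_{L^\infty(\mathbb R)}+\int_0^\infty\rho^j|g|\,dx\quad(j=0,1),\qquad \|g\|_Y=\|g/\rho\|_{L^\infty(\mathbb R)}.$$

**Theorem 1.** *Assume (H1)–(H4). For every $\varepsilon>0$ there are a set $\mathcal U_\varepsilon\subset L^\infty(\mathbb R)$ and a number $x_\infty$ such that the following hold, with*
$$\sigma(t)=ct-\frac{3}{2\eta}\log t+x_\infty .$$

1. *For $u_0\in\mathcal U_\varepsilon$ the solution of (1.1) is global, and for all large $t$*
$$\sup_{x\in\mathbb R}\frac{\omega(x)}{\rho(x)}\,\big|u(x+\sigma(t),t)-q(x)G(x,t)\big|<\varepsilon. \tag{1.2}$$
2. *$\mathcal U_\varepsilon$ contains steep data, that is, data vanishing for all large $x$.*
3. *$\mathcal U_\varepsilon$ is open for the norm $\|\omega\,\cdot\|_{X_1}$, and hence for $\|\rho^r\omega\,\cdot\|_{L^\infty}$ for every $r>2$.*

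**Corollary 2.** *Let $W\ge0$ be bounded, with $W(x)\to0$ as $x\to+\infty$. One can choose $\mathcal U_\varepsilon$ and $\kappa_\varepsilon>0$ so that, in addition, for all large $t$,*
$$\sup_{x\le\kappa_\varepsilon\sqrt t}\frac{\omega}{\rho}\,|u(x+\sigma(t),t)-q(x)|<\varepsilon,\qquad \sup_{x\in\mathbb R}W\frac{\omega}{\rho}\,|u(x+\sigma(t),t)-q(x)|<\varepsilon .$$
*In particular, $W=\rho/\omega$ gives $\|u(\cdot+\sigma(t),t)-q\|_{L^\infty}<\varepsilon$. So $q$ is selected in the sense of [6, Definition 1].*

*Proof.* Apply Theorem 1 with a smaller $\varepsilon$, and use $(\omega/\rho)|q|(1-G)\le C\min(1,x_+^2/t)$. ∎

### 1.2 Comparison with the statement in [2]

Theorem 1 of [2] (we refer to the arXiv version) asserts selection, item 2, item 3 for $2<r<2+\frac18$, and (1.2) *without the factor $G$*. The first three assertions are contained in the results above. The last is false for $\varepsilon\le|a_0|$ by the following observation, since $a_0\neq0$ (see §2).

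**Proposition 3.** *Let $u$ be a bounded solution on $\mathbb R\times[0,t]$ with steep initial data. Then, for every $\sigma\in\mathbb R$,*
$$\lim_{x\to+\infty}\frac{\omega(x)}{\rho(x)}\,|u(x+\sigma,t)-q(x)|=|a_0|.$$

*Proof.* The kernel of $e^{sD\partial^2}$ has a Gaussian bound, and $|f(u)|\le C|u|$. Duhamel's formula and Gronwall's inequality therefore bound $\sup_x e^{\eta\min(x,L)}|u(x,t)|$ uniformly in $L$. So $e^{\eta x}u(x,t)$ is bounded, and $(\omega/\rho)u(x+\sigma,t)\to0$. On the other hand, $(\omega/\rho)q\to a_0$. ∎

The argument in [2, §6.2] bounds the weighted distance from $u$ to an approximate solution, which equals $qG+o(1)$ in the norm of (1.2). Its last step replaces that approximate solution by $q$, using an estimate that lacks the weight $\omega$. Thus (1.2) is the full conclusion of that argument. Corollary 2 recovers the printed estimate up to the diffusive scale, and on the whole line for every weight that is $o(\omega/\rho)$ at $+\infty$. By Proposition 3, this condition on the weight is necessary.

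### 1.3 Previous work and what is new

For the Fisher–KPP equation the logarithmic delay is due to Bramson [7]. Its explanation through the Dirichlet heat equation in the leading edge appears formally in [8] and rigorously in [11, 13]. The $t^{-3/2}$ decay of localized perturbations of critical fronts was proved in [10, 9, 5]. Without a comparison principle, selection was proved by Avery and Scheel [6] for scalar equations of any order, and by Avery [2] for systems. See the survey [4] and the recent account in [3]. I know of no other proof in this generality.

From [6, 2] we keep the delayed frame and the idea of perturbing a front with a diffusive tail, starting from a large time $T$. We use no result of those papers. Each of their three steps is replaced by a simpler one.

- **Approximate solution.** The construction in [2, §§3–4, Appendix A] has two cases, each with its own normal form, a hierarchy of self-similar profiles, and a gluing at a moving point. Here it is the single formula (3.2). Its residual has first moment of order one, and this turns out to be enough.
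- **Linear estimates.** The proof in [2, §5] adapts from [5, 6] a resolvent expansion at the branch point, a far-field/core decomposition, and contours following the essential spectrum. We show instead that $\mathcal L$ generates a *bounded* analytic semigroup on $X_0$ and $X_1$. This takes two scalar integrations and a compactness argument of the kind used for limiting absorption principles [1]. All decay rates then follow in a few lines.
- **Nonlinear argument.** The bootstrap of [6, §5], on which [2] relies, becomes a contraction in a norm with two terms.

## 2. Preliminaries

Constants $C,\kappa>0$ may change from line to line. They never depend on $\lambda$, on time, on $T$, or on the initial data. We use three elementary facts.

**(F1)** If $D\phi''+b_1\phi'+b_0\phi=g$ with bounded coefficients, then on every unit interval $I$,
$$\|\phi\|_{W^{2,\infty}(I)}\le C\big(\|\phi\|_{L^\infty(I)}+\|g\|_{L^\infty(I)}\big).$$
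This follows by interpolating $\phi'$ between $\phi$ and $\phi''$.

**(F2)** Translation by $y$ has norm at most $(1+|y|)^2$ on $X_j$. Hence convolution with a kernel $k$ has norm at most $\int(1+|y|)^2|k(y)|\,dy$.

**(F3)** Let $H=P/\Delta$, where $P$ is a matrix polynomial and $\Delta$ is a monic scalar polynomial with $\deg P\le\deg\Delta\le2n$. Suppose the zeros of $\Delta$ lie in a compact set $\mathcal K$ disjoint from $i\mathbb R$. Then the Fourier multiplier $H(\partial)$ is $H(\infty)$ plus convolution with a kernel bounded by $Ce^{-\kappa|x|}$. The constants depend only on $n$, $\mathcal K$ and a bound for the coefficients of $P$. Indeed, for $\pm x>0$ the kernel is $\pm\frac1{2\pi i}\oint e^{\nu x}H(\nu)\,d\nu$, over a fixed contour in $\{\pm\operatorname{Re}\nu<0\}$ surrounding that part of $\mathcal K$.

**The front.** By (F1), $q'\to0$ at $-\infty$. By (H3), $(u_-,0)$ is a hyperbolic equilibrium of the travelling wave equation, so $q\to u_-$ exponentially. Hence the coefficients of $\mathcal L$ converge exponentially to those of $A_\pm(\partial)$ as $x\to\pm\infty$.

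Put $N(u)=f(u)-f'(0)u$. For $x\ge1$ write $\omega q=a_0x+a_1+\zeta$. Both $\zeta$ and $A_+(\partial)(\omega q)=-\omega N(q)$ decay exponentially. So the affine function $A_+(\partial)(a_0x+a_1)$ tends to zero when paired with right translates of any test function, and therefore vanishes. This gives
$$A_+(0)a_0=0,\qquad A_+(0)a_1+A_+'(0)a_0=0,\qquad A_+(\partial)\zeta=-\omega N(q). \tag{2.1}$$
By (F1), $\zeta'$ also decays exponentially. Thus $\omega(|q|+|q'|)\le C\rho$ on $\mathbb R$. Moreover $a_0\ne0$, since otherwise $\omega q'$ would be a nonzero bounded solution of $\mathcal L\phi=0$.

**The critical eigenvector.** By (H1), zero is an algebraically simple eigenvalue of $A_+(0)$, and it continues to an eigenvalue $\alpha\nu^2+O(\nu^3)$ of $A_+(\nu)$. Let $a(\nu)$ be a corresponding real-analytic eigenvector with $a(0)=a_0$. Differentiating the eigenvalue equation and using (2.1) gives $a'(0)-a_1\in\ker A_+(0)=\mathbb Ra_0$. After multiplying $a(\nu)$ by a scalar factor $1+b\nu$, we may assume $a'(0)=a_1$. The Taylor polynomial $E(\nu)=a_0+a_1\nu+a_2\nu^2$ of $a(\nu)$ then satisfies
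$$\big(\alpha\nu^2-A_+(\nu)\big)E(\nu)=b_3\nu^3+b_4\nu^4 \tag{2.2}$$
for some $b_3,b_4\in\mathbb R^n$.

## 3. The approximate solution

For $T\ge1$ put
$$\tau=t+T,\qquad \sigma_T(t)=ct-\frac3{2\eta}\log\frac{t+T}{T},\qquad v(x,\tau)=\omega(x)\,u(x+\sigma_T(t),t).$$
Then (1.1) becomes
$$v_\tau=\mathcal F(v)+\frac3{2\tau}v-\frac{3}{2\eta\tau}Bv,\qquad v(\cdot,T)=\omega u_0, \tag{3.1}$$
where
$$\mathcal F(v)=\omega\big[(D\partial^2+c\partial)(v/\omega)+f(v/\omega)\big],\qquad Bv=v_x+(\eta-\omega'/\omega)v .$$
Note that $\mathcal F(\omega q)=0$. For $x\ge1$ we have $B=\partial$ and $\mathcal F(v)=A_+(\partial)v+\omega N(v/\omega)$.

The function $h(x,\tau)=xe^{-x^2/(4\alpha\tau)}$ solves $h_\tau=\alpha h_{xx}+\frac3{2\tau}h$. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$. Define
$$V=\omega q+\chi\,E(\partial)(h-x), \tag{3.2}$$
and let $R=V_\tau-\mathcal F(V)-\frac3{2\tau}V+\frac3{2\eta\tau}BV$ be its residual.

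**Lemma 4.** *For $\tau\ge1$ and $j=0,1$,*
$$|V-\omega q|\le C\rho^3/\tau,\qquad \|V-\omega qG\|_Y\le C\tau^{-1/2},\qquad \|R\|_{X_j}\le C\tau^{(j-1)/2}.$$

*Proof.* We have $h(x,\tau)=\sqrt\tau\,h(x/\sqrt\tau,1)$ and $h(\xi,1)=\xi+O(\xi^3)$. Hence, for $x\ge0$ and $0\le k\le4$,
$$|\partial^k(h-x)|\le C\rho^3/\tau,\qquad|\partial^kh|\le C\tau^{(1-k)/2}e^{-x/\sqrt\tau}. \tag{3.3}$$
This gives the first claim. In particular $|V/\omega|\le C\rho^3/\omega$ is bounded.

For $x\le2$, (3.3) and the equation for $h$ show that $V-\omega q$, its first two $x$-derivatives and its $\tau$-derivative are $O(1/\tau)$. So $R$ and $V-\omega qG$ are $O(1/\tau)$ there.

For $x\ge2$ we have $V=E(\partial)h+\zeta$, because $E(\partial)x=a_0x+a_1$. Therefore
$$V-\omega qG=a_1xG_x+a_2h_{xx}+(1-G)\zeta=O(\rho\,\tau^{-1/2}),$$
which proves the second claim. In the same region, (2.1) and (2.2) give
$$R=b_3\partial^3h+b_4\partial^4h+\frac{3}{2\eta\tau}\big(E(\partial)h_x+\zeta'-\eta\zeta\big)-\omega\big[N(V/\omega)-N(q)\big].$$
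The last term is bounded by $C(|q|+|V/\omega|)\,|V-\omega q|\le C\rho^6/(\omega\tau)$. With (3.3) we obtain $|R|\le C\tau^{-1}e^{-\kappa x_+/\sqrt\tau}$ on $\mathbb R$. Integration gives the third claim. ∎

## 4. Linear estimates

We consider $\mathcal L$ on complex-valued $X_j$, with domain $\{\phi:\phi,\phi',\phi''\in X_j\}$.

**Proposition 5.** *Every $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$ lies in the resolvent set of $\mathcal L$ on $X_0$ and on $X_1$. With $\gamma=|\lambda|^{1/2}$, the solution of $(\lambda-\mathcal L)\phi=g$ satisfies*
$$\gamma^2\|\phi\|_{X_j}\le C\|g\|_{X_j}\quad(j=0,1), \tag{4.1}$$
$$\gamma\big(\|\phi\|_{X_0}+\|\phi'\|_{X_1}\big)\le C\|g\|_{X_1}, \tag{4.2}$$
$$\|\phi\|_Y\le C\|g\|_{X_0}. \tag{4.3}$$

*Proof.* **Step 1: reduction to a priori bounds for bounded $\lambda$.** By (F3) for $|\lambda|=1$ and scaling, the kernel $k$ of $(\lambda-D\partial^2)^{-1}$ satisfies $\gamma|k|+|k'|\le Ce^{-\kappa\gamma|x|}$. The operator $\mathcal L-D\partial^2$ has order one and bounded coefficients. By (F2) and a Neumann series, there is $M\ge1$ such that $\lambda-\mathcal L$ is invertible for $|\lambda|\ge M$, with
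$$\gamma^2\|\phi\|_{X_j}+\gamma\|\phi'\|_{X_j}\le C\|g\|_{X_j}.$$
This implies (4.1)–(4.3) for such $\lambda$.

On $\Omega=\{\operatorname{Re}\lambda\ge0,\ 0<|\lambda|\le M\}$ it suffices to prove the estimates for $\phi$ in the domain and $g=(\lambda-\mathcal L)\phi$. Indeed, $\Omega$ is connected and meets the resolvent set, and the norm of the resolvent blows up on approach to the spectrum. So (4.1) excludes spectrum from $\Omega$.

**Step 2: factoring out the two small roots.** The polynomials $\det(\lambda-A_\pm(\nu))$ have degree $2n$ in $\nu$ and leading coefficient $\det(-D)$. By (H1), (H3) and continuity, for $\lambda\in\overline\Omega$ their roots stay in a compact set disjoint from $i\mathbb R$, with one exception. For $|\lambda|\le\lambda_0$, with $\lambda_0$ small, $\det(\lambda-A_+(\nu))$ has two roots
$$\nu_{\rm u}=\sqrt{\lambda/\alpha}+O(|\lambda|),\qquad\nu_{\rm s}=-\sqrt{\lambda/\alpha}+O(|\lambda|).$$
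For $|\lambda|>\lambda_0$ we simply set $\nu_{\rm u}=1$ and $\nu_{\rm s}=-1$. Since $|\arg\sqrt\lambda|\le\pi/4$, throughout $\Omega$ we have
$$\operatorname{Re}\nu_{\rm u}\ge\kappa\gamma,\qquad\operatorname{Re}\nu_{\rm s}\le-\kappa\gamma,\qquad|\nu_{\rm s}|\le C\gamma. \tag{4.4}$$
Put
$$H_-(\nu)=(\lambda-A_-(\nu))^{-1},\qquad H_+(\nu)=(\nu-\nu_{\rm u})(\nu-\nu_{\rm s})(\lambda-A_+(\nu))^{-1}.$$
In Cramer's rule the adjugate matrices have degree at most $2n-2$, and for $|\lambda|\le\lambda_0$ the two small roots cancel from the denominator of $H_+$. By (F3) and (F2), $H_\pm(\partial)$ are bounded on $X_j$, uniformly for $\lambda\in\Omega$.

**Step 3: the estimates up to a local term.** Let $\chi_+=\chi$, $\chi_-=1-\chi$ and $\phi_\pm=\chi_\pm\phi$. Since the coefficients of $\mathcal L$ converge exponentially, there is $\delta>0$ such that
$$(\lambda-A_\pm(\partial))\phi_\pm=\chi_\pm g+\ell_\pm,\qquad|\ell_\pm|\le Ce^{-2\delta|x|}(|\phi|+|\phi'|). \tag{4.5}$$
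Put
$$[\phi]=\sup_x e^{-\delta|x|}|\phi(x)|,\qquad K_j=\|g\|_{X_j}+[\phi].$$
By (F1), $|\ell_\pm|\le CK_0e^{-\delta|x|}$, so $\|\ell_\pm\|_{X_1}\le CK_0$.

The left piece $\phi_-=H_-(\partial)(\chi_-g+\ell_-)$ is bounded by $CK_0$. By (F1), so is $\phi_-'$. Both vanish for $x\ge2$, so
$$\|\phi_-\|_{X_1}+\|\phi_-'\|_{X_1}\le CK_0 .$$

For the right piece, applying $H_+(\partial)$ to (4.5) gives
$$(\partial-\nu_{\rm u})(\partial-\nu_{\rm s})\phi_+=\psi:=H_+(\partial)(\chi g)+H_+(\partial)\ell_+,\qquad\|\psi\|_{X_j}\le CK_j .$$
The functions $\phi_+$ and $p=\phi_+'-\nu_{\rm s}\phi_+$ are bounded and vanish for $x\le0$. Hence, for $x\ge0$,
$$p(x)=-\int_x^\infty e^{\nu_{\rm u}(x-y)}\psi(y)\,dy,\qquad\phi_+(x)=\int_0^xe^{\nu_{\rm s}(x-y)}p(y)\,dy. \tag{4.6}$$
Bounding the exponentials by $1$ gives
$$\|p\|_{X_0}\le\|\psi\|_{X_1},\qquad|\phi_+(x)|\le\int_0^\infty\min(x,y)\,|\psi(y)|\,dy. \tag{4.7}$$
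Next use their decay (4.4). We have $\rho(x)\le\rho(y)$ in the first integral of (4.6), and $\rho(x)=\rho(y)+(x-y)$ in the second. Young's inequality gives
$$\gamma\|p\|_{X_j}\le C\|\psi\|_{X_j},\qquad\gamma\|\phi_+\|_{X_0}\le C\|p\|_{X_0},\qquad\gamma^2\|\phi_+\|_{X_1}\le C\big(\gamma\|p\|_{X_1}+\|p\|_{X_0}\big).$$
Combine these with the first bound in (4.7), the identity $\phi_+'=p+\nu_{\rm s}\phi_+$, and the bound on $\phi_-$. The result is
$$\gamma^2\|\phi\|_{X_j}\le CK_j,\qquad\gamma\big(\|\phi\|_{X_0}+\|\phi'\|_{X_1}\big)\le CK_1. \tag{4.8}$$
In the second bound of (4.7), use $\min(x,y)\le x$ for the part $H_+(\partial)(\chi g)$ of $\psi$, and $\min(x,y)\le y$ for the part $H_+(\partial)\ell_+$. Adding $\phi_-$, we get
$$|\phi(x)|\le C\rho(x)\|g\|_{X_0}+C[\phi]\qquad(x\in\mathbb R). \tag{4.9}$$

**Step 4: removing the local term.** By (4.8) and (4.9), it remains to prove $[\phi]\le C\|g\|_{X_0}$ uniformly on $\Omega$. If this fails, there are $\lambda_k\in\Omega$ and $\phi_k$ with
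$$[\phi_k]=1,\qquad\|(\lambda_k-\mathcal L)\phi_k\|_{X_0}\to0 .$$
By (F1) and the Arzelà–Ascoli theorem, along a subsequence $\lambda_k\to\lambda\in\overline\Omega$ and $\phi_k\to\phi$ in $C^1_{\rm loc}$, with $\mathcal L\phi=\lambda\phi$.

By (4.9), $|\phi_k|\le C\rho$. So the supremum defining $[\phi_k]$ is attained in a fixed compact interval, and $\phi\ne0$. Passing to the limit in (4.9) shows that $\phi$ is bounded. If $\lambda=0$, this contradicts (H4).

If $\lambda\ne0$, then (F3) applies to both $(\lambda-A_\pm(\nu))^{-1}$. By (F1), $\phi\in W^{2,\infty}$, so (4.5) holds with $g=0$ and exponentially decaying $\ell_\pm$. Hence $\phi_\pm$ decay exponentially, and by (F1) so do $\phi'$ and $\phi''$. Thus $\lambda$ is an eigenvalue, again contradicting (H4). ∎

We now use the standard generation theorem [12, §2.1], which does not require a dense domain. Suppose $\|\lambda(\lambda-\mathcal L)^{-1}\|\le C$ for all $\lambda\neq0$ with $\operatorname{Re}\lambda\ge0$. A Neumann series extends this bound to a sector $|\arg\lambda|<\vartheta$ with $\vartheta>\pi/2$. Then $\mathcal L$ generates an analytic semigroup $S(t)$ with
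$$\sup_{t>0}\|(t\mathcal L)^kS(t)\|<\infty\qquad(k=0,1,2,\dots).$$
By (4.1) this applies on $X_0$ and $X_1$. The two semigroups agree on $X_1$, because the resolvents do.

**Corollary 6.** *For $t>0$ and $j=0,1$,*
$$\|S(t)g\|_Y\le C(1+t)^{-1-j/2}\|g\|_{X_j},\qquad\|BS(t)g\|_{X_1}\le Ct^{-1/2}\|g\|_{X_1}.$$

*Proof.* Let $J=(t^{-1}-\mathcal L)^{-1}$. Since $B=\partial$ for $x\ge1$, we have $\|B\phi\|_{X_1}\le\|\phi'\|_{X_1}+C\|\phi\|_{L^\infty}$. So (4.2) and (4.3) give
$$\|J\|_{X_0\to Y}\le C,\qquad\|J^2\|_{X_1\to Y}\le Ct^{1/2},\qquad\|BJ\|_{X_1\to X_1}\le Ct^{1/2}.$$
Write $S(t)=J^k\,\big[(t^{-1}-\mathcal L)^kS(t)\big]$ with $k=1,2,1$ respectively. The bracket has norm at most $Ct^{-k}$ on $X_j$. This gives the rates $t^{-1}$, $t^{-3/2}$ and $t^{-1/2}$. For $t\le1$, also use $\|S(t)g\|_Y\le\|S(t)g\|_{X_j}\le C\|g\|_{X_j}$. ∎

## 5. The nonlinear argument

**Proposition 7.** *Let $w_0=\omega u_0-V(\cdot,T)$. If $\|w_0\|_{X_1}+T^{-1/4}$ is small enough, then the solution is global and*
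$$\sup_{\tau>T}\|v(\tau)-V(\tau)\|_Y\le C\big(\|w_0\|_{X_1}+T^{-1/4}\big).$$

*Proof.* For $w=v-V$, equation (3.1) reads
$$w_\tau=\mathcal Lw+\frac3{2\tau}w+F(w)-R,\qquad F(w)=-\frac3{2\eta\tau}Bw+Q(w), \tag{5.1}$$
where
$$Q(w)=\omega\big[f((V+w)/\omega)-f(V/\omega)\big]-f'(q)w .$$
Put $\Gamma(\tau,s)=(\tau/s)^{3/2}S(\tau-s)$ and $\mathcal Ig(\tau)=\int_T^\tau\Gamma(\tau,s)g(s)\,ds$. We seek a fixed point of
$$\Phi(w)=\Gamma(\cdot,T)w_0-\mathcal IR+\mathcal IF(w).$$
We work in the Banach space $Z$ of real-valued $w$ for which $w:(T,\infty)\to Y$ and $Bw:(T,\infty)\to X_1$ are continuous and
$$\|w\|_Z=\sup_{\tau>T}\Big(\|w(\tau)\|_Y+\frac{T^{1/4}}{\tau\,m(\tau)}\|Bw(\tau)\|_{X_1}\Big)<\infty,\qquad m(\tau)=1+(\tau-T)^{-1/2}.$$
The factor $m$ is there only to allow rough initial data. The map $\Phi$ preserves the continuity requirement, because $S(t)$ and $BS(t)$ are norm-continuous for $t>0$ and all singularities below are integrable.

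**Bounds on $\Gamma$ and $\mathcal I$.** Use $\tau^{b}\le C(s^{b}+(\tau-s)^{b})$ with $b=\frac32$ and $b=\frac12$. Corollary 6 then gives, for $T\le s<\tau$,
$$\|\Gamma(\tau,s)g\|_Y\le C\|S(\tau-s)g\|_Y+Cs^{-3/2}\|g\|_{X_1}, \tag{5.2}$$
$$\tau^{-1}\|B\Gamma(\tau,s)g\|_{X_1}\le C\big(s^{-1}(\tau-s)^{-1/2}+s^{-3/2}\big)\|g\|_{X_1}. \tag{5.3}$$
We also have
$$\int_T^\tau(1+\tau-s)^{-3/2}m(s)\,ds\le C,\qquad\int_T^\tau\big(s^{-1}(\tau-s)^{-1/2}+s^{-3/2}\big)m(s)\,ds\le CT^{-1/2}. \tag{5.4}$$
The second bound follows from $m(s)/s\le2T^{-1/2}(s-T)^{-1/2}$ and $\int_T^\infty s^{-3/2}m(s)\,ds=2T^{-1/2}+2T^{-1}$. From (5.2)–(5.4) and Corollary 6,
$$\|\Gamma(\cdot,T)w_0\|_Z\le C\|w_0\|_{X_1},\qquad\|\mathcal Ig\|_Z\le C\sup_{s>T}\frac{\|g(s)\|_{X_1}}{m(s)}. \tag{5.5}$$

**The residual.** By Lemma 4, $\|R(s)\|_{X_0}\le CT^{-1/2}$ and $\|R(s)\|_{X_1}\le C$ for $s\ge T$. The geometric mean of the cases $j=0$ and $j=1$ of Corollary 6 gives
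$$\|S(\tau-s)R(s)\|_Y\le CT^{-1/4}(1+\tau-s)^{-5/4}.$$
So (5.2)–(5.4) yield $\|\mathcal IR(\tau)\|_Y\le CT^{-1/4}$ and $\tau^{-1}\|B\mathcal IR(\tau)\|_{X_1}\le CT^{-1/2}$. Hence
$$\|\mathcal IR\|_Z\le CT^{-1/4}. \tag{5.6}$$

**The contraction.** Let $\|w\|_Z,\|\tilde w\|_Z\le\theta\le1$. All arguments of $f$ then stay in a fixed bounded set. By the mean value theorem and Lemma 4,
$$|Q(w)-Q(\tilde w)|\le C\Big(\Big|\frac V\omega-q\Big|+\frac{\theta\rho}\omega\Big)|w-\tilde w|\le C(T^{-1}+\theta)\,\frac{\rho^4}{\omega}\,\|w-\tilde w\|_Y .$$
Now $\rho^4/\omega\in X_1$, and $\tau^{-1}\|B(w-\tilde w)\|_{X_1}\le T^{-1/4}m(\tau)\|w-\tilde w\|_Z$. Therefore, at each time $\tau$,
$$\|F(w)-F(\tilde w)\|_{X_1}\le C(T^{-1/4}+\theta)\,m(\tau)\,\|w-\tilde w\|_Z .$$
Since $F(0)=0$, (5.5) and (5.6) give a constant $C_0$ such that
$$\|\Phi(0)\|_Z\le C_0\big(\|w_0\|_{X_1}+T^{-1/4}\big),\qquad\|\Phi(w)-\Phi(\tilde w)\|_Z\le C_0(T^{-1/4}+\theta)\|w-\tilde w\|_Z .$$
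Take $\theta=2C_0(\|w_0\|_{X_1}+T^{-1/4})$. Under the smallness assumption, $\theta\le1$ and the Lipschitz constant is at most $\frac12$. So $\Phi$ maps the closed ball of radius $\theta$ into itself and has a fixed point $w$ there.

**The fixed point is the solution.** The function $z=\tau^{-3/2}w$ is the mild solution in $X_1$ of $z_\tau=\mathcal Lz+g$, with data $z_0=T^{-3/2}w_0$ and forcing $g=\tau^{-3/2}(F(w)-R)\in L^1(T,\infty;X_1)$. Such solutions satisfy $z(\tau)=z_0+\mathcal L\int_T^\tau z+\int_T^\tau g$; see [12, §4.1]. So $V+w$ solves (3.1), including the initial condition, in distributions. The corresponding $u$ is bounded, because $V/\omega$ and $\rho/\omega$ are. Bounded distributional solutions of (1.1) satisfy Duhamel's formula for $e^{tD\partial^2}$ and are therefore determined by their data. Hence $u$ is the solution with data $u_0$. ∎

**Proof of Theorem 1.** For small $\beta>0$, put $T=\beta^{-4}$, $x_\infty=\frac3{2\eta}\log T$, and
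$$\mathcal U_\varepsilon=\{u_0:\ \|\omega u_0-V(\cdot,T)\|_{X_1}<\beta\}\subset L^\infty(\mathbb R).$$

This set is open for $\|\omega\,\cdot\|_{X_1}$, and $\|g\|_{X_1}\le C_r\|\rho^rg\|_{L^\infty}$ for $r>2$. This proves item 3.

The function $V(\cdot,T)$ equals $E(\partial)h+\zeta$ for $x\ge2$, so it decays exponentially at $+\infty$. Hence $\mathbf 1_{\{x<L\}}V(\cdot,T)/\omega$ belongs to $\mathcal U_\varepsilon$ for large $L$. This proves item 2.

For $u_0\in\mathcal U_\varepsilon$, Proposition 7 and Lemma 4 give a global solution with
$$\sup_x\frac{\omega(x)}{\rho(x)}\,\big|u(x+\sigma_T(t),t)-q(x)G(x,t+T)\big|\le C\beta\qquad(t>0). \tag{5.7}$$
Let $y=\sigma(t)-\sigma_T(t)=\frac3{2\eta}\log(1+T/t)$, so that $0\le y\le CT/t$. The weight $\omega/\rho$ changes by a bounded factor under shifts of size at most $1$. Moreover, for $t\ge1$,
$$\frac\omega\rho\,|\partial_x(qG)|\le C,\qquad\frac\omega\rho\,|\partial_t(qG)|\le\frac Ct .$$
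Evaluate (5.7) at $x+y$, and move the argument of $qG$ from $(x+y,t+T)$ to $(x,t)$. For large $t$, the left side of (1.2) is then at most $C\beta+CT/t$. Since $C$ does not depend on $\beta$, we choose $\beta$ with $C\beta<\varepsilon/2$ and then take $t$ large. This proves item 1. ∎
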